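\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Isomorphism certificates of random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \textit{isomorphism certificate} of a labeled tournament $T$ is a set of arcs which, together with an unlabeled copy of $T$, determines $T$. It has been known since the 1990s that the smallest certificate of a typical $n$-vertex tournament has order $n\log n$, and Alon and Ruszink\'o showed that $\log_2 n!$ arcs always suffice. We determine the asymptotics: for almost every tournament, the smallest certificate has $(\frac12+o(1))n\log_2 n$ arcs, half the number suggested by a first moment calculation.

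We also prove the upper bound for every tournament in which $n^{o(1)}$ vertices suffice to tell all the others apart. This includes all doubly regular tournaments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Suppose that we know a tournament up to isomorphism, but do not know which vertex is which. How many arcs must we be shown before we can recover all the others? Rubinstein~\cite{Rub96} introduced this parameter to measure how easily a binary relation can be taught by examples, and Fishburn, Kim and Tetali~\cite{FKT94} studied it under the following name.

\begin{defn}
Let $T$ be a tournament with vertex set $V$. A set of arcs $D\subseteq E(T)$ is an \textit{isomorphism certificate} (or simply a \textit{certificate}) of $T$ if $T$ is the only tournament on $V$ that is isomorphic to $T$ and contains $D$. We write $c(T)$ for the minimum size of a certificate of $T$.
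\end{defn}

For example, a transitive tournament is certified by the $n-1$ arcs of its Hamilton path. Rubinstein conjectured that no large tournament has a smaller certificate. The analogous statement in which only the score sequence is known was proved by Kim, Tetali and Fishburn~\cite{KTF97}.

Typical tournaments need many more arcs. Alon observed that $c(T)=\Omega(n\log n)$ for almost all $n$-vertex tournaments, and Kim, Spencer and Tetali~\cite{KST} proved that $c(T)=O(n\log n)$ for almost all of them; we rely on the account of these two results in~\cite{AR97}. Answering a question of Fishburn, Kim and Tetali, Alon and Ruszink\'o~\cite{AR97} then proved that every $n$-vertex tournament satisfies
\begin{equation}\label{e:AR}
c(T)\le \log n!=(1+o(1))\,n\log n .
\end{equation}
Here and throughout, $\log$ is to base $2$. To our knowledge, the leading constant for a typical tournament has remained undetermined since then.

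\subsection{Random tournaments}
There is a natural guess for this constant. A fixed oriented graph with $n$ vertices and $e$ arcs has on average $n!\,2^{-e}$ embeddings in a uniformly random $n$-vertex tournament. This suggests that each arc supplies one bit of information about the labeling, and hence that~\eqref{e:AR} is asymptotically sharp for almost all tournaments. Our main result shows that a well chosen arc supplies two bits, and that no certificate does better on average.

\begin{thm}\label{t:main}
Let $T$ be a uniformly random tournament on $n$ vertices. With high probability,
\[
\tfrac12 n\log n-9n\sqrt{\log n\log\log n}\ \le\ c(T)\ \le\ \tfrac12 n\log n+O(\log^2 n).
\]
In particular, almost every tournament has $c(T)=(\frac12+o(1))n\log n$.
\end{thm}

The second bit comes from the fact that a labeling is a bijection. Once a vertex $z$ has been identified, a list of its out-neighbors also reveals its in-neighbors. The certificates that we construct in this way can be found in polynomial time.

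The lower bound is the harder part. Call a vertex a \textit{hub} if it has large degree in the certificate. We show that an arc to a hub is worth at most about two bits to its other endpoint, while an arc between two non-hubs is worth at most about one bit to each endpoint. More precisely, almost every vertex has $a$ hub neighbors and $b$ other neighbors in the certificate with $2a+b\ge(1-o(1))\log n$. The coefficient of $a$ comes from an inequality for decision lists, which we prove by adapting an argument of Lovett, Wu and Zhang~\cite{LWZ21}.

\subsection{Deterministic tournaments}
The upper bound needs very little randomness.

\begin{defn}
A set $Z\subseteq V(T)$ is \textit{locating} if the vertices outside $Z$ have pairwise distinct out-neighborhoods in $Z$.
\end{defn}

\begin{thm}\label{t:locating}
If a tournament $T$ on $n\ge3$ vertices has a locating set of size $m$, then
\[
c(T)\le \tfrac12 n\log n+2n\log m+n\log\log n+6n .
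\]
\end{thm}

This improves the leading term of~\eqref{e:AR} whenever $m\le n^{1/4-\varepsilon}$. Say that a vertex $z\notin\{u,v\}$ \textit{distinguishes} $u$ and $v$ if it is an out-neighbor of exactly one of them.

\begin{cor}\label{c:separated}
If every two vertices of an $n$-vertex tournament $T$ are distinguished by at least $n^{1-o(1)}$ vertices, then $c(T)\le(\frac12+o(1))n\log n$. In particular, this holds for doubly regular tournaments, such as the Paley tournaments.
\end{cor}

By Theorem~\ref{t:main}, the constant $\frac12$ is best possible in Theorem~\ref{t:locating} and in the first assertion of Corollary~\ref{c:separated}. We do not determine the maximum of $c(T)$ over \textit{all} $n$-vertex tournaments; see Section~\ref{s:conc}.

\subsection*{Organization}
Section~\ref{s:prelim} rephrases the problem in terms of counting embeddings. In Section~\ref{s:upper} we construct short certificates, proving Theorem~\ref{t:locating}, Corollary~\ref{c:separated} and the upper bound in Theorem~\ref{t:main}. Section~\ref{s:lists} contains the inequality for decision lists, which we use in Section~\ref{s:lower} to prove the lower bound in Theorem~\ref{t:main}. Section~\ref{s:conc} discusses the questions that remain.

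\section{Preliminaries}\label{s:prelim}

Let $T$ be a tournament on $V$ and let $D\subseteq E(T)$. An \textit{embedding} of $D$ is a permutation $\sigma$ of $V$ such that $(\sigma(u),\sigma(v))\in E(T)$ for all $(u,v)\in D$. Let $N(D)$ be the number of embeddings of $D$. The tournaments on $V$ that are isomorphic to $T$ and contain $D$ are exactly the tournaments $\sigma^{-1}(T)$, where $\sigma$ is an embedding of $D$. This gives the following.

\begin{obs}\label{o:aut}
The set $D$ is a certificate of $T$ if and only if every embedding of $D$ is an automorphism of $T$.
\end{obs}

The next lemma is the halving argument of Alon and Ruszink\'o~\cite{AR97}, started from an arbitrary set of arcs. The case $D=\emptyset$ is~\eqref{e:AR}.

\begin{lemma}\label{l:halving}
For every $D\subseteq E(T)$ we have $c(T)\le |D|+\log N(D)$.
\end{lemma}
\begin{proof}
Consider the tournaments on $V$ that are isomorphic to $T$ and contain $D$. There is at least one and there are at most $N(D)$. While there are two or more, choose a pair of vertices on which they do not all agree, and add to $D$ an orientation of this pair that occurs in at most half of them. After at most $\log N(D)$ steps exactly one tournament $T'$ remains, and the enlarged set is a certificate of $T'$. Since $T'\cong T$, we have $c(T)=c(T')$.
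\end{proof}

\subsection*{Notation}
We write $\ell=\log n$. For $Z\subseteq V$ and $v\notin Z$, the \textit{pattern} of $v$ on $Z$ is the vector $v|_Z\in\{0,1\}^Z$ whose $z$-coordinate is $1$ if $(v,z)\in E(T)$ and $0$ otherwise. Two vertices outside $Z$ \textit{agree on $Z$} if they have the same pattern on $Z$. Neighbors and degrees in a set of arcs $D$ refer to its underlying undirected graph.

A \textit{subcube} of $\{0,1\}^H$ is a set obtained by fixing the values of some coordinates, and its \textit{codimension} is the number of coordinates fixed. We write $\mu$ for the uniform probability measure on a cube. An event holds \textit{with high probability} if its probability tends to $1$ as $n\to\infty$.

\section{Short certificates}\label{s:upper}

\subsection{Listing the smaller side}
Both of our constructions use the following lemma. Its proof is the ``smaller half'' recursion familiar from Hopcroft's algorithm~\cite{Hop71}, and orderings of this kind are studied in learning theory as recursive teaching plans~\cite{DFSZ14}.

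\begin{lemma}\label{l:half}
Any $t\ge1$ distinct vectors in $\{0,1\}^Z$ can be ordered as $x_1,\dots,x_t$ and assigned sets $A_1,\dots,A_t\subseteq Z$ so that
\begin{enumerate}
\item for all $i<j$, the vectors $x_i$ and $x_j$ differ in some coordinate of $A_i$;
\item $\sum_i|A_i|\le\frac12t\log t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=1$, take $A_1=\emptyset$. Otherwise choose a coordinate $z$ on which the vectors are not all equal. It splits them into parts of sizes $pt$ and $(1-p)t$, where $0<p\le\frac12$. Apply the induction hypothesis to each part, list the smaller part first, and add $z$ to the sets of the smaller part. Then (1) holds, and
\[
\sum_i|A_i|\le pt+\tfrac12pt\log(pt)+\tfrac12(1-p)t\log((1-p)t)=\tfrac12t\log t+t\left(p-\tfrac12h(p)\right),
\]
where $h$ is the binary entropy function. By concavity, $h(p)\ge2p$ for $p\le\frac12$, which gives (2).
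\end{proof}

Given a locating set $Z$ of $T$, apply Lemma~\ref{l:half} to the patterns on $Z$ of the vertices outside $Z$. We obtain an ordering $v_1,\dots,v_t$ of $V\setminus Z$ and sets $A_i\subseteq Z$. Let $D_Z$ consist of the arcs of $T$ between $v_i$ and $A_i$, for all $i$. Then
\begin{equation}\label{e:DZ}
|D_Z|\le\tfrac12n\log n,\qquad\text{and $v_j$ does not agree with $v_i$ on $A_i$ whenever $j>i$.}
\end{equation}

\subsection{Random tournaments}
In a random tournament, a small locating set is identified by the arcs inside it.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Fix a set $Z$ of $k=\lceil12\ell\rceil+1$ vertices. It fails to be locating with probability at most $n^22^{-k}=o(1)$.

We claim that with high probability the identity is the only injection $g:Z\to V$ that sends every arc of $T[Z]$ to an arc of $T$. Fix an injection $g$ that moves exactly $j\ge1$ vertices. At least $j(k-1)/2$ pairs $e\subseteq Z$ contain a moved vertex. If $g(e)=e$ for such a pair, then $g$ reverses the arc on $e$, so assume that this never happens. Each set $\{e,g(e)\}$ meets at most two others, so we may choose at least $j(k-1)/6$ of the pairs $e$ for which these sets are disjoint. The arcs on the chosen pairs are preserved independently, each with probability $\frac12$. Thus $g$ preserves all arcs with probability at most $2^{-j(k-1)/6}\le n^{-2j}$. There are at most $(kn)^j$ injections that move $j$ vertices, and $\sum_{j\ge1}(k/n)^j=o(1)$. This proves the claim.

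Now let $D=E(T[Z])\cup D_Z$ and let $\sigma$ be an embedding of $D$. By the claim, $\sigma$ fixes $Z$ pointwise. If it also fixes $v_1,\dots,v_{i-1}$, then $\sigma(v_i)=v_j$ for some $j\ge i$, and $v_j$ agrees with $v_i$ on $A_i$. By~\eqref{e:DZ}, $j=i$. Hence $\sigma$ is the identity, and $D$ is a certificate with at most $\frac12n\log n+\binom k2$ arcs.
\end{proof}

\subsection{Tournaments with a small locating set}
In general we cannot force an embedding to fix $Z$. Instead we add spot checks, which force the image of $Z$ to see nearly the same patterns as $Z$ does.

\begin{proof}[Proof of Theorem~\ref{t:locating}]
Let $Z$ be a locating set of size $m$. If $m>\sqrt n$, the result follows from~\eqref{e:AR}, so suppose that $m\le\sqrt n$. Put $q=\lceil2m^2\ln n\rceil$.

An injection $g:Z\to V$ \textit{realizes} a vertex $v\in V\setminus Z$ if there is a vertex $y\in V\setminus g(Z)$ such that, for all $z\in Z$, we have $(y,g(z))\in E(T)$ if and only if $(v,z)\in E(T)$. Call $g$ \textit{bad} if it fails to realize more than $q$ vertices.

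Form $Y\subseteq V\setminus Z$ by including each vertex independently with probability $1/m$. A given bad injection realizes all of $Y$ with probability at most $e^{-q/m}\le n^{-2m}$, and there are at most $n^m$ injections. Also $|Y|>2n/m$ with probability at most $\frac12$. We can therefore fix $Y$ with $|Y|\le2n/m$ such that no bad injection realizes all of $Y$. Let $D$ consist of $D_Z$ and all arcs of $T$ between $Y$ and $Z$, so that $|D|\le\frac12n\log n+2n$.

We now bound $N(D)$. If $\sigma$ is an embedding of $D$, then $g=\sigma|_Z$ realizes all of $Y$, so it is not bad. Fix such a $g$. For each realized vertex $v$, choose a vertex $\tau(v)$ that witnesses this. Since $Z$ is locating, $\tau$ is injective. Hence the set $U$ of vertices in $V\setminus g(Z)$ outside the image of $\tau$ has size at most $q$. Define
\[
U_i=U\cup\{\tau(v_j): j\le i\text{ and $v_j$ is realized}\}.
\]
These sets are nested, and $|U_i|\le q+i$. If $\sigma(v_i)=\tau(v_j)$, then $v_j$ agrees with $v_i$ on $A_i$, so $j\le i$ by~\eqref{e:DZ}. Thus $\sigma(v_i)\in U_i$ for all $i$. The vertices $\sigma(v_1),\dots,\sigma(v_{i-1})$ also lie in $U_i$, so once they are chosen there are at most $q+1$ choices for $\sigma(v_i)$. It follows that $N(D)\le n^m(q+1)^n$.

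Finally, $m\log n\le2n$ and $q+1\le4m^2\log n$. The theorem now follows from Lemma~\ref{l:halving}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:separated}]
Suppose that every pair is distinguished by at least $\delta n$ vertices, and sample $\lceil2\delta^{-1}\ln n\rceil$ vertices independently and uniformly. A given pair is distinguished by no sampled vertex with probability at most $n^{-2}$, so with positive probability the sample is locating. When $\delta=n^{-o(1)}$ its size is $n^{o(1)}$, and Theorem~\ref{t:locating} applies. In a doubly regular tournament, every pair is distinguished by exactly $(n-1)/2$ vertices.
\end{proof}

\section{Decision lists}\label{s:lists}

For our purposes, a \textit{decision list of width $a$} is a sequence $\mcQ=(Q_1,\dots,Q_r)$ of subcubes of $\{0,1\}^H$, each of codimension at most $a$. Its \textit{leaves} are the sets $L_i=Q_i\setminus(Q_1\cup\dots\cup Q_{i-1})$. Its \textit{remainders} are the sets
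\[
R_t=\{0,1\}^H\setminus(Q_1\cup\dots\cup Q_t),\qquad 0\le t\le r.
\]

\begin{defn}
A point $x\in\{0,1\}^H$ is \textit{$(a,\eta)$-thin} for $\mcQ$ if there are a remainder $R_t$ and a subcube $Q$ of codimension at most $a$ such that $x\in Q\cap R_t$ and $\mu(Q\cap R_t)\le\eta$.
\end{defn}

The subcube $Q$ in this definition need not belong to $\mcQ$. The goal of this section is to show that few points are thin once $\eta$ is somewhat smaller than $4^{-a}$.

\begin{prop}\label{p:thin}
Let $\mcQ$ be a decision list of width $a$, let $0<\eta\le4^{-a}$ and let $0<\beta<1$. The set of $(a,\eta)$-thin points for $\mcQ$ has measure at most $(4^a\eta)^\beta(1-\beta^2)^{-a}$.
\end{prop}

Lovett, Wu and Zhang~\cite{LWZ21} showed that most of the measure covered by a decision list of width $a$ lies in $2^{O(a)}$ leaves. They did so by estimating in two ways the number of leaves met by a random subcube. We follow their proof, with two changes that are needed to obtain the base $4$: a direct induction replaces hypercontractivity, and the weights in their encoding argument are tracked exactly.

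For the rest of the section, let $\theta=\log(1+\beta)$, so that $\beta\le\theta<1$. Let $F$ be the random subcube in which each coordinate is independently left free with probability $\beta$, and is otherwise fixed to a uniformly random value.

\begin{lemma}\label{l:hit}
Every $L\subseteq\{0,1\}^H$ satisfies $\PP(F\cap L\ne\emptyset)\ge\mu(L)^{1-\theta}$.
\end{lemma}
\begin{proof}
Write $\gamma=1-\theta$, so that $2^{-\gamma}=(1+\beta)/2$. We use induction on $|H|$, the case $H=\emptyset$ being trivial. Split $L$ according to one coordinate into two sections, whose measures in the smaller cube are $u\ge v$. With probability $(1+\beta)/2$, this coordinate of $F$ is either free or fixed to the value of the larger section. By induction,
\[
\PP(F\cap L\ne\emptyset)\ge\frac{1+\beta}2u^\gamma+\frac{1-\beta}2v^\gamma=2^{-\gamma}\left(u^\gamma+(2^\gamma-1)v^\gamma\right).
\]
Since $t\mapsto t^\gamma$ is concave and $u\ge v$, we have $(u+v)^\gamma-u^\gamma\le(2v)^\gamma-v^\gamma$. Hence the right-hand side is at least $((u+v)/2)^\gamma=\mu(L)^\gamma$.
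\end{proof}

\begin{lemma}\label{l:leaves}
The leaves of a decision list of width $a$ satisfy
\[
\sum_i\mu(L_i)^{1-\theta}\le\left(\frac{1+\beta}{1-\beta}\right)^a .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hit}, it is enough to bound $\sum_i\PP(F\cap L_i\ne\emptyset)$. This is the sum of $\PP(F=G)$ over all pairs $(G,i)$ in which $G$ is a subcube that meets $L_i$.

To each such pair assign the subcube $G'=G\cap Q_i$. It is contained in $Q_i$. Since it contains a point of $L_i$, it is contained in no earlier $Q_j$. Thus $G'$ determines $i$. Moreover, $G$ is obtained from $G'$ by freeing some of the at most $a$ coordinates fixed by $Q_i$. Freeing one coordinate multiplies the probability of a subcube by $2\beta/(1-\beta)$. The pairs assigned to a given $G'$ therefore contribute at most
\[
\left(1+\frac{2\beta}{1-\beta}\right)^a\PP(F=G')=\left(\frac{1+\beta}{1-\beta}\right)^a\PP(F=G').
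\]
Summing over $G'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:thin}]
We lengthen $\mcQ$ as follows. For each $0\le t\le r$, insert immediately after $Q_t$ (or at the start, if $t=0$) all subcubes $Q$ of codimension at most $a$ with $\mu(Q\cap R_t)\le\eta$. The new list has width $a$, and the leaf of every inserted subcube has measure at most $\eta$.

Suppose that $x$ is thin, as witnessed by $R_t$ and $Q$. Then $x$ lies in none of $Q_1,\dots,Q_t$, but it lies in $Q$, which is inserted directly after them. So the first subcube of the new list that contains $x$ is an inserted one. Applying Lemma~\ref{l:leaves} to the new list, and summing over the leaves $L$ of inserted subcubes, we find that the thin points have measure at most
\[
\sum_L\mu(L)\le\eta^\theta\sum_L\mu(L)^{1-\theta}\le\eta^\theta\left(\frac{1+\beta}{1-\beta}\right)^a=(4^a\eta)^\theta(1-\beta^2)^{-a}.
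\]
The last step uses $4^\theta=(1+\beta)^2$. Since $4^a\eta\le1$ and $\theta\ge\beta$, the result follows.
\end{proof}

\section{The lower bound}\label{s:lower}

Throughout this section $n$ is sufficiently large, and
\[
m=\lceil n/\ell^7\rceil,\qquad s=16\sqrt{\ell\log\ell},\qquad \eta_a=4^{-a}2^{-s/2}.
\]
Note that $2^{s/2}\ge\ell^{11}$.

\subsection{Three properties of random tournaments}
Property (P2) below will control the arcs between non-hubs, and (P3) will control the arcs to hubs.

\begin{lemma}\label{l:random}
With high probability, a uniformly random tournament on an $n$-element set $V$ has the following properties.
\begin{enumerate}
\item[(P1)] Every two vertices are distinguished by at least $n/3$ vertices.

\item[(P2)] There do not exist a linearly ordered set $I$ of $m$ vertices, a subset $J\subseteq I$ with $|J|\ge m/4$, and sets $A_v,B_v\subseteq V\setminus I$ of size at most $\ell$ for $v\in J$, such that
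\begin{itemize}
\item the sets $B_v$ are disjoint from each other and from $\bigcup_{u\in J}A_u$, and
\item for each $v\in J$, at least $2^{|B_v|}\ell^3$ vertices of $I$ come after $v$ and agree with $v$ on $A_v$, but no vertex of $I$ after $v$ agrees with $v$ on $A_v\cup B_v$.
\end{itemize}

\item[(P3)] For every set $I$ of $m$ vertices, every integer $0\le a\le\ell/2$, and every decision list $\mcQ$ in $\{0,1\}^{V\setminus I}$ of width $a$ and length at most $m/\ell^4$, there are fewer than $m/2$ vertices $v\in I$ whose pattern $v|_{V\setminus I}$ is $(a,\eta_a)$-thin for $\mcQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of vertices that distinguish a given pair is binomial with parameters $n-2$ and $\frac12$. So (P1) follows from Chernoff's inequality and a union bound.

For (P2), fix the ordered set $I$, the subset $J$ and sets $A_v,B_v$ satisfying the first condition. There are at most $n^m2^m(n+1)^{2\ell m}=2^{O(\ell^2m)}$ choices. Expose the arcs between $I$ and $\bigcup_uA_u$, and for each $v\in J$ expose the arcs between $v$ and $B_v$. This determines, for each $v\in J$, the set $S_v$ of vertices of $I$ that come after $v$ and agree with it on $A_v$. Suppose that $|S_v|\ge2^{|B_v|}\ell^3$ for all $v\in J$.

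For $v\in J$ and $u\in S_v$, whether $u$ agrees with $v$ on $B_v$ now depends only on the arcs between $u$ and $B_v$. These arcs have not been exposed, and different pairs $(v,u)$ use disjoint sets of arcs. The probability that there is no such agreement is therefore
\[
\prod_{v\in J}\left(1-2^{-|B_v|}\right)^{|S_v|}\le e^{-\ell^3m/4}.
\]
A union bound gives (P2).

For (P3), fix $I$, $a$ and $\mcQ$. Apply Proposition~\ref{p:thin} with $\beta=s/(4\ell)=o(1)$. Since $1-t\ge4^{-t}$ for $0\le t\le\frac12$ and $2a\le\ell$, the thin points have measure at most
\[
2^{-\beta s/2}\,2^{\beta^2\ell}=2^{-s^2/(16\ell)}=\ell^{-16}.
\]
The patterns $v|_{V\setminus I}$ for $v\in I$ are independent and uniformly distributed. Hence at least $m/2$ of them are thin with probability at most $2^m\ell^{-8m}$.

There are at most $(e\ell^7)^m$ choices for $I$ and at most $\ell$ choices for $a$. There are at most $(2n+1)^\ell$ subcubes of codimension at most $a$, and so at most $2^{O(m/\ell^2)}$ choices for $\mcQ$. The probability that (P3) fails is thus at most $(O(1)/\ell)^m=o(1)$.
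\end{proof}

\subsection{Light vertices}
The rest of the argument is deterministic. Given $D\subseteq E(T)$, a \textit{hub} is a vertex of degree more than $\ell^2$ in $D$. For a non-hub $v$, let $A_v$ be the set of its neighbors in $D$ that are hubs, and let $B_v$ be the set of its other neighbors in $D$. The \textit{weight} of $v$ is
\[
w(v)=2|A_v|+|B_v|.
\]
We call a non-hub \textit{light} if its weight is at most $\ell-s$.

\begin{prop}\label{p:light}
If $T$ satisfies \textup{(P1)--(P3)}, then every certificate $D$ of $T$ has at most $n/\ell$ light vertices.
\end{prop}
\begin{proof}
Suppose that there are more than $n/\ell$ light vertices. We will find a short decision list for which many of them have thin patterns, contradicting (P3).

\smallskip\noindent\textit{Step 1: a well separated set.}
The pair $(|A_v|,|B_v|)$ takes at most $\ell^2$ values on light vertices. So at least $n/\ell^3$ light vertices share the same value $(a,b)$, where
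\begin{equation}\label{e:ab}
2a+b\le\ell-s .
\end{equation}
Say that two of these vertices \textit{conflict} if they are adjacent in $D$ or have a common non-hub neighbor in $D$. Each conflicts with at most $b\ell^2\le\ell^3-1$ others. Choosing greedily, we obtain at least $n/\ell^6\ge m$ of them with no conflicts. Let $I$ consist of exactly $m$ of these.

For $v\in I$, the sets $A_v$ and $B_v$ lie in $V\setminus I$. The sets $B_v$ are pairwise disjoint, and as they contain no hubs, they are disjoint from all the sets $A_u$.

\smallskip\noindent\textit{Step 2: an ordering.}
For distinct $u,v\in I$, write $v\Rightarrow u$ if $u$ agrees with $v$ on $A_v\cup B_v$. Suppose that this relation has a cycle $u_1\Rightarrow u_2\Rightarrow\dots\Rightarrow u_k\Rightarrow u_1$. Let $\sigma$ send each $u_i$ to the next vertex of the cycle and fix all other vertices. Since $I$ is independent in $D$, this permutation is an embedding of $D$, and so it is an automorphism of $T$ by Observation~\ref{o:aut}. It fixes $V\setminus I$ pointwise, so $u_1$ and $u_2$ agree on $V\setminus I$. As $m<n/3$, this contradicts (P1).

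The relation is therefore acyclic. Order $I$ so that $v\Rightarrow u$ holds only when $u$ comes before $v$. Let $S_v$ be the set of vertices of $I$ that come after $v$ and agree with $v$ on $A_v$. By (P2), the set
\[
J=\{v\in I:|S_v|\ge2^b\ell^3\}
\]
has fewer than $m/4$ elements.

\smallskip\noindent\textit{Step 3: a short decision list.}
For $v\in I$, let $x_v=v|_{V\setminus I}$, and let $C_v\subseteq\{0,1\}^{V\setminus I}$ be the subcube of points that coincide with $x_v$ on $A_v$. It has codimension $a$. We select some of these subcubes greedily, in the manner of Kleitman and Winston~\cite{KW82}.

Start with $R=\{0,1\}^{V\setminus I}$, and examine the vertices of $I\setminus J$ in order. When examining $v$, if $\mu(C_v\cap R)>\eta_a$, then \textit{select} $v$ and replace $R$ by $R\setminus C_v$. Otherwise do nothing. The subcubes of the selected vertices form a decision list $\mcQ$ of width $a$, and at every moment $R$ is a remainder of $\mcQ$.

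Each selection decreases $\mu(R)$ by more than $\eta_a$. By~\eqref{e:ab}, the length $r$ of $\mcQ$ satisfies
\[
r\le4^a2^{s/2}\le n\,2^{-b-s/2}\le 2^{-b}m/\ell^4 .
\]
Let $K$ consist of the selected vertices $v$ together with the members of their sets $S_v$. No selected vertex lies in $J$, so
\[
|K|\le r\,(2^b\ell^3+1)\le2m/\ell\le m/4 .
\]

Now let $u\in I\setminus(J\cup K)$, and consider the moment at which $u$ is examined. If $x_u\in C_v$ for some previously selected $v$, then $u\in S_v\subseteq K$, which is not the case. Hence $x_u\in C_u\cap R$. Since $u$ is not selected, $\mu(C_u\cap R)\le\eta_a$. So $x_u$ is $(a,\eta_a)$-thin for $\mcQ$. There are at least $m/2$ such vertices $u$, which contradicts (P3).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
By Lemma~\ref{l:random}, we may assume that $T$ satisfies (P1)--(P3). Let $D$ be a certificate of $T$. We may assume that $|D|\le n\ell/2$, and then there are at most $2|D|/\ell^2\le n/\ell$ hubs. By Proposition~\ref{p:light}, at least $n-2n/\ell$ vertices are non-hubs of weight more than $\ell-s$.

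Every arc of $D$ contributes at most $2$ to the total weight of the non-hubs. Therefore
\[
2|D|\ge\left(n-\frac{2n}{\ell}\right)(\ell-s)\ge n(\ell-s-2),
\]
and so $|D|\ge\frac12n\ell-8n\sqrt{\ell\log\ell}-n\ge\frac12n\ell-9n\sqrt{\ell\log\ell}$.
\end{proof}

\section{Concluding remarks}\label{s:conc}

Let $c(n)$ be the maximum of $c(T)$ over all $n$-vertex tournaments. Theorem~\ref{t:main} and~\eqref{e:AR} give
\[
\left(\tfrac12-o(1)\right)n\log n\le c(n)\le n\log n .
\]
By Theorem~\ref{t:locating}, the lower bound is the correct asymptotic value of the maximum over tournaments with a locating set of size $n^{o(1)}$. We have not been able to remove this hypothesis. Without it, the spot checks in Section~\ref{s:upper} must rule out too many possible images of $Z$. On the other hand, a tournament without a small locating set may have a very short certificate for other reasons, as the transitive tournament does.

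\begin{qn}
Is $c(n)=(\frac12+o(1))n\log n$?
\end{qn}

For random tournaments, the two error terms in Theorem~\ref{t:main} are far apart. The square root in the lower bound arises because we estimate the weight of almost every vertex separately, rather than the average weight.

\begin{qn}
Does almost every tournament satisfy $c(T)=\frac12n\log n-\Theta(n\log\log n)$?
\end{qn}

Finally, our certificates depend on a few vertices of very large degree. It is possible that the first moment prediction becomes correct when such vertices are forbidden.

\begin{qn}
In a random tournament, is it true with high probability that every certificate of maximum degree at most $\log^2n$ has at least $(1-o(1))n\log n$ arcs?
\end{qn}

\end{document}
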